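# A one-page proof that binary deletion codes beat Levenshtein's rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiah, Wei and Zeng recently improved Levenshtein's lower bound on the rate of binary codes correcting a constant fraction of deletions. We prove their theorem at full strength from one scalar recurrence, using only induction, a geometric series and the union bound. The same induction gives their deletion bound for every list size. A separate short argument strictly improves their unique-decoding bound wherever it is positive. At deletion fraction 0.1, the rate rises from 0.1949 to more than 0.2062.

## 1. Introduction

Logarithms are to base 2, and $h$ is the binary entropy function. A code $C\subseteq\{0,1\}^n$ *corrects $d$ deletions* if no two distinct codewords have a common subsequence of length $n-d$. Let $A(n,d)$ be the largest size of such a code, and put
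$$R(\delta)=\liminf_{n\to\infty}\frac1n\log A(n,\lfloor\delta n\rfloor).$$

### Previous results

Levenshtein's classical bound [6] is
$$R(\delta)\ge R_{\rm Lev}(\delta):=1+\delta-2h(\delta).$$
It is positive for $\delta$ up to about $0.133$. Positive rate is known for much larger $\delta$, up to $\sqrt2-1$ [1]. Levenshtein's expression nevertheless remained the benchmark in its own range until the following result.

**Theorem 1** (Kiah, Wei and Zeng [5, Theorem 1]). *For $0<\delta<1/2$, let*
$$\lambda(x,y)=1+\frac{y^2(1+3x)}{1-x},$$
$$R_{\rm KWZ}(\delta)=\sup_{\substack{x,y>0\\ x(1+y)<1}}\Big\{2\log(1+y)-(1-\delta)\log\lambda(x,y)+2\delta\log x\Big\}.$$
*Then $R(\delta)\ge\max\{0,R_{\rm KWZ}(\delta)\}$, and $R_{\rm KWZ}(\delta)>R_{\rm Lev}(\delta)$.*

To my knowledge, the only previous proof is the one in [5, §3.2 and §§4.1–4.3].

### What is new

Section 2 is a complete proof of Theorem 1 and uses no outside result. It compares with the original as follows.

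| Proof in [5] | Proof in Section 2 |
|---|---|
| Words with a fixed number of runs, an entropy estimate, and an optimization over the run density | Words whose letters flip independently |
| A structural lemma on leftmost embeddings of a longest common subsequence | A case split on whether two first letters agree |
| Generating functions for gaps and suffixes, a four-variable transfer matrix, and coefficient bounds | One scalar recurrence, bounded by induction |
| The Lovász local lemma | Discarding samples that collide |

The main simplification is that we never enumerate common subsequences or their embeddings. When letters flip independently, each case of the split leaves a smaller copy of the same random problem. So there are no states, run counts or suffixes to track.

Sections 3 and 4 are supplements and are not needed for Theorem 1. Section 3 reproves the deletion list-decoding bound of [5]. Section 4 proves a bound stronger than Theorem 1, which I believe is new. The insertion bounds and upper bounds of [5] are not treated here.

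### Sources of the ideas

Kash, Mitzenmacher, Thaler and Ullman [4] sampled deletion codes from a Markov chain and discarded collisions. They bounded the collision probability by concentration around an unknown constant. Con, Doron and Ribeiro [2] used Markov codewords for insertions, with a first-letter recursion that compares one random word with a fixed word.

Splitting on first letters is the textbook recursion for longest common subsequences. Dančík and Paterson [3] and Lueker [7] used large systems of recurrences to study common subsequences of uniformly random words. The evaluation point $(\delta,1)$ at the end of Section 2 is taken from [5].

## 2. Proof of Theorem 1

Fix $0<p<1$ and $0<t\le1$. Put $q=1-p$ and
$$\mu=p^2+q^2+4p^2\sum_{r\ge1}(qt)^r=p^2+q^2+\frac{4p^2qt}{1-qt}.$$

A *random word* has a prescribed first letter, and each later letter differs from its predecessor with probability $p$, independently. Thus, given its first $k$ letters, the suffix starting at the $k$th letter is again a random word. A *run* is a maximal block of equal letters.

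For $m\ge1$ and $i,j\ge0$, take two independent random words of lengths $m+i$ and $m+j$ with the same first letter. Let $f_m(i,j)$ be the probability that they have a common subsequence of length $m$. By symmetry, it does not matter which first letter they share.

**Lemma 2.** $f_m(i,j)\le\mu^{m-1}t^{-i-j}$.

*Proof.* We use induction on $m$. The case $m=1$ holds because $t\le1$.

Now take words $0u$ and $0v$ of lengths $m+1+i$ and $m+1+j$. If they have a common subsequence of length $m+1$, then dropping its first letter leaves a common subsequence $w$ of $u$ and $v$, of length $m$. There are two cases.

*The words $u,v$ begin with the same letter.* This has probability $p^2+q^2$. Given that letter, $w$ exists with probability $f_m(i,j)$.

*The words $u,v$ begin with different letters.* One of them, say $u$, does not begin with the first letter of $w$. So $w$ is still a common subsequence after the first run of $u$ is erased. In particular, that run has some length $r\le i$.

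For a fixed $r\le i$, the probability that $u,v$ begin differently and the first run of $u$ has length $r$ is
$$2pq\cdot q^{r-1}p=2p^2q^r.$$
This event depends only on the first $r+1$ letters of $u$ and the first letter of $v$. Given those letters, erasing the run leaves two independent random words of lengths $m+i-r$ and $m+j$ *with the same first letter*. They have a common subsequence of length $m$ with probability $f_m(i-r,j)$.

The same reasoning applies with $u$ and $v$ exchanged, so the union bound gives
$$f_{m+1}(i,j)\le(p^2+q^2)f_m(i,j)+\sum_{r=1}^{i}2p^2q^rf_m(i-r,j)+\sum_{r=1}^{j}2p^2q^rf_m(i,j-r).$$
By induction, the right side is at most
$$\mu^{m-1}t^{-i-j}\Big(p^2+q^2+4p^2\sum_{r\ge1}(qt)^r\Big)=\mu^mt^{-i-j}.\qquad\square$$

**The code.** Let $d=\lfloor\delta n\rfloor$, $P=\mu^{n-d-1}t^{-2d}$ and $M=\lceil1/(2P)\rceil$. Draw $M$ independent random words of length $n$ beginning with $0$. Discard every sample that shares a subsequence of length $n-d$ with another sample.

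By Lemma 2, each sample is discarded with probability at most $(M-1)P<1/2$. So in some outcome at least $M/2\ge1/(4P)$ samples survive. The survivors are distinct and form a code correcting $d$ deletions. Hence
$$R(\delta)\ge2\delta\log t-(1-\delta)\log\mu.\tag{1}$$

**The formula.** Given $x,y>0$ with $x(1+y)<1$, choose
$$p=\frac y{1+y},\qquad q=\frac1{1+y},\qquad t=x(1+y).\tag{2}$$
Then $p=qy$ and $qt=x$, so
$$\mu=q^2\Big(1+y^2+\frac{4xy^2}{1-x}\Big)=\frac{\lambda(x,y)}{(1+y)^2}.$$
The right side of (1) is therefore exactly
$$2\log(1+y)-(1-\delta)\log\lambda(x,y)+2\delta\log x.$$
This proves $R(\delta)\ge R_{\rm KWZ}(\delta)$, and $R(\delta)\ge0$ is trivial.

Finally, $(x,y)=(\delta,1)$ is feasible because $\delta<1/2$, and $\lambda(\delta,1)=2(1-\delta^2)/(1-\delta)^2$. Substituting gives
$$R_{\rm KWZ}(\delta)\ge1+\delta-2h(\delta)-(1-\delta)\log(1-\delta^2)>R_{\rm Lev}(\delta).$$
This completes the proof of Theorem 1. $\blacksquare$

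## 3. Supplement: every list size

Fix $L\ge1$. Define $R_L(\delta)$ like $R(\delta)$, but for codes in which no $L+1$ distinct codewords share a subsequence of length $n-\lfloor\delta n\rfloor$. Keep $p,q,t$ as above, and put $k=L+1$, $\sigma=pt/(1-qt)$ and
$$\mu_k=(q+p\sigma)^k-(p\sigma)^k+(p+q\sigma)^k-(q\sigma)^k.$$

**Theorem 3** ([5, §5.2]). *For $0<\delta<1$,*
$$R_L(\delta)\ge\frac{k\delta\log t-(1-\delta)\log\mu_k}{L}.$$

Under (2), $\mu_k/q^k$ is the function $\lambda^{(L)}_{\rm del}(x,y)$ of [5], so this is exactly their bound.

*Proof.* For $\mathbf i=(i_1,\dots,i_k)$, define $f_m(\mathbf i)$ as before, using $k$ words of lengths $m+i_1,\dots,m+i_k$.

Suppose that $0u_1,\dots,0u_k$ share a subsequence of length $m+1$. Then $u_1,\dots,u_k$ share a subsequence $w$ of length $m$. Let $b$ be its first letter. We may assume that some $u_\ell$ begins with $b$. Otherwise they all begin with $1-b$, and we replace the first letter of $w$ by $1-b$.

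Erase the $r_\ell$ letters preceding the first $b$ in each $u_\ell$. Then $w$ is still a common subsequence, $r_\ell\le i_\ell$ for all $\ell$, and $\min_\ell r_\ell=0$.

Let $\pi_b(r)$ be the probability that the first $b$ in $u_\ell$ is at position $r+1$. Then
$$\pi_0(0)=q,\qquad \pi_0(r)=p^2q^{r-1}\ \ (r\ge1),\qquad \pi_1(r)=pq^r\ \ (r\ge0).$$
Conditioning as in Lemma 2 gives
$$f_{m+1}(\mathbf i)\le\sum_{b\in\{0,1\}}\ \sum_{\substack{\mathbf 0\le\mathbf r\le\mathbf i\\ \min_\ell r_\ell=0}}f_m(\mathbf i-\mathbf r)\prod_{\ell=1}^k\pi_b(r_\ell).$$
Since $\sum_{r\ge1}\pi_0(r)t^r=p\sigma$ and $\sum_{r\ge1}\pi_1(r)t^r=q\sigma$, induction yields
$$f_m(\mathbf i)\le\mu_k^{m-1}t^{-(i_1+\dots+i_k)}.$$

Put $d=\lfloor\delta n\rfloor$ and $P=\mu_k^{n-d-1}t^{-kd}$, and draw $M=\lceil(2P)^{-1/L}\rceil$ samples. Discard every sample that belongs to a set of $k$ samples sharing a subsequence of length $n-d$. Each sample is discarded with probability at most $(M-1)^LP<1/2$, so in some outcome at least $M/2$ survive. No word occurs more than $L$ times among the survivors. They therefore give a code of size at least $M/(2L)$, which has the stated rate. $\square$

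## 4. Supplement: a strictly better rate

Write $\mu=c+2g$, where
$$c=p^2+q^2,\qquad g=\frac{2p^2qt}{1-qt}.$$
Let $\nu$ be the positive root of
$$Q(z)=z^2-\big(c+\tfrac32g\big)z-\tfrac12cg.$$
Since $Q(0)<0$ and $Q(\mu)=g^2>0$, we have $\nu<\mu$.

**Theorem 4.** *For $0<\delta<1/2$, $0<p<1$ and $0<t\le1$,*
$$R(\delta)\ge2\delta\log t-(1-\delta)\log\nu.$$
*Consequently, $R(\delta)>R_{\rm KWZ}(\delta)$ whenever $R_{\rm KWZ}(\delta)>0$.*

For this theorem we do enumerate alignments. Properties (a) and (b) below are the restrictions used in [5]. The gain comes from (c), an exchange argument in the spirit of Dančík and Paterson [3].

*Proof.* Let $d=\lfloor\delta n\rfloor$ and $m=n-d$. Suppose that $u,v\in\{0,1\}^n$ begin with $0$ and share a subsequence of length $m$. Choose positions $a_1<\dots<a_m$ and $b_1<\dots<b_m$ with $u_{a_s}=v_{b_s}=:w_s$, so that $\sum_s(a_s+b_s)$ is as small as possible. Then $a_1=b_1=1$.

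For $1\le s<m$, *gap $s$* of a word consists of its letters strictly between matches $s$ and $s+1$. Minimality has three consequences.

**(a)** *Gap $s$ contains only the letter $1-w_{s+1}$.* Otherwise match $s+1$ could be moved left in that word.

**(b)** *Gap $s$ is empty in at least one word.* Otherwise, by (a), match $s+1$ could be replaced by $(a_s+1,b_s+1)$.

**(c)** *If gap $s$ of one word and gap $s+1$ of the other are both nonempty, then $w_{s+1}\ne w_{s+2}$.* Say the first of these gaps is in $u$. If $w_{s+1}=w_{s+2}$, then both gaps consist of the same letter, by (a). So matches $s+1$ and $s+2$ could be replaced by $(a_{s+1}-1,b_{s+1}+1)$ and $(a_{s+1},b_{s+2})$, which lowers the sum.

For each step $s$, record the two gap lengths and whether the step is a *repeat* ($w_{s+1}=w_s$) or a *flip*. By (a), this record determines $u$ and $v$ up to their last matches. The probability that two independent random words have these prefixes is a product with one factor for each step:

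- A repeat without a gap contributes $q^2$.
- A flip without a gap contributes $p^2$.
- A repeat with a gap of length $r\ge1$ contributes $pq^{r-1}p\cdot q=p^2q^r$.
- A flip with a gap of length $r\ge1$ contributes $q^rp\cdot p=p^2q^r$.

The gaps have total length at most $2d$. So the product does not decrease if we weight each gap of length $r$ by $t^r$ and multiply the whole product by $t^{-2d}$.

Now sum over all records. The steps without a gap have total weight $c$. There are four kinds of step with a gap: repeat or flip, with the gap in $u$ or in $v$. Each kind has total weight $\sum_{r\ge1}p^2(qt)^r=g/2$. By (c), only three of the four kinds can follow a given step with a gap. Therefore
$$f_m(d,d)\le t^{-2d}\begin{pmatrix}1&0\end{pmatrix}\begin{pmatrix}c&2g\\ c&\tfrac32g\end{pmatrix}^{m-1}\begin{pmatrix}1\\1\end{pmatrix}=O\big(t^{-2d}\nu^m\big).$$
The last estimate holds because the matrix has characteristic polynomial $Q$, whose other root lies in $(-\nu,0)$. Discarding collisions as in Section 2 gives the stated rate.

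For the strict comparison, let $E(p,t)$ be the right side of (1). Since $\mu\ge c\ge1/2$,
$$E(p,t)\le\min\{1+2\delta\log t,\ -\log(p^2+q^2)\}.$$
So for every $\varepsilon>0$, the set where $E\ge\varepsilon$ is a compact subset of $(0,1)\times(0,1]$. If $R_{\rm KWZ}(\delta)>0$, then $E$ attains its maximum, which is at least $R_{\rm KWZ}(\delta)$. At a maximizer, replacing $\mu$ by $\nu<\mu$ gives a strictly larger rate. $\square$

**Example.** Take $\delta=0.1$, $p=5/12$ and $t=16/63$. This is the point $(x,y)=(4/27,5/7)$ used in [5]. Then $c=37/72$, $g=25/414$ and $\nu=0.62913\ldots$, so
$$R(0.1)>0.2062.$$
Theorem 1 gives $0.194890$ at the same point, and Levenshtein's bound is $0.162009$.
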